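\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{A Short Proof of Rioul's Mutual Information Inequality and of the Entropy-Power Inequality via Gibbs' Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rioul derived Shannon's entropy power inequality (EPI) from a convexity inequality for mutual information, which he proved along a path of Gaussian perturbations. We prove both inequalities with no such path and no approximation. The Gaussian upper bound on entropy becomes an equality after a monotone change of scale, and the results follow by applying this bound to a difference of two such changes of scale. The argument reverses the known transport proof of the EPI and dispenses with its smoothing, continuity and change-of-variable lemmas. It needs no moment or regularity assumption, in any dimension.
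\end{abstract}

\section{Introduction}

A random variable $X$ with density $p$ has differential entropy $h(X)=\E\log(1/p(X))$, in nats. For independent $X$ and $Y$, the entropy power inequality (EPI) reads
\begin{equation}\label{epi}
e^{2h(X+Y)}\geq e^{2h(X)}+e^{2h(Y)},
\end{equation}
and Gaussian variables achieve equality. It was stated by Shannon~\cite{Shannon}, proved by Stam~\cite{Stam} and Blachman~\cite{Blachman}, and is a standard tool in converse coding theorems~\cite{Bergmans,Oohama}. Following Lieb~\cite{Lieb}, one usually fixes $0\leq\lambda\leq1$, sets
\begin{equation}\label{W}
W=\sqrt{\lambda}\,X+\sqrt{1-\lambda}\,Y,
\end{equation}
and proves the equivalent inequality
\begin{equation}\label{lieb}
h(W)\geq\lambda h(X)+(1-\lambda)h(Y).
\end{equation}

Stam's argument goes through Fisher information, and that of Verd\'u and Guo~\cite{VerduGuo} through the minimum mean-square error. Rioul~\cite{Rioul07,Rioul11} avoided both quantities. He obtained~\eqref{lieb} as the limit $t\to\infty$ of the following statement, which is the main theorem of~\cite{Rioul07}.

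\begin{theorem}[Rioul]\label{main}
Let $X$, $Y$, $Z$ be independent, with $Z$ Gaussian, and let $W$ be given by~\eqref{W}. For every $0\leq\lambda\leq1$ and $t\geq0$,
\begin{multline}\label{mii}
I(W+\sqrt t\,Z;Z)\leq\lambda I(X+\sqrt t\,Z;Z)\\
+(1-\lambda)I(Y+\sqrt t\,Z;Z).
\end{multline}
\end{theorem}

The laws of $X$ and $Y$ are arbitrary. Mutual informations may be infinite, and $0\cdot\infty=0$. When all entropies are finite, the theorem says that the gap in~\eqref{lieb} cannot grow if independent Gaussian noises of equal variance are added to $X$ and $Y$.

We prove Theorem~\ref{main} and the EPI from Gibbs' inequality, the additivity of variance, and the inequality between arithmetic and geometric means. Section~\ref{old} reviews the closest earlier proofs, and says what is borrowed from them and what is removed. Section~\ref{new} contains the complete proof and can be read on its own.

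\section{Proofs via perturbation and transport revisited}\label{old}

\subsection{Gaussian perturbation}

In~\cite{Rioul07}, data processing and a second-order expansion of mutual information give~\eqref{mii} up to an error $o(t)$. The variables are smoothed so that the expansion applies, and the local inequality is propagated to all $t$. A further limit, which uses finite variances, yields the EPI.

The proofs in~\cite{Stam,Blachman,VerduGuo} also differentiate along a Gaussian path and must control its endpoints. The analysis that this requires in the absence of moments is carried out in~\cite{GK}. Lehec's proof~\cite{Lehec} is short, but rests on stochastic calculus.

\subsection{Transport from the Gaussian}

The simplest earlier proof of the EPI that we know is a later one by Rioul~\cite{Rioul17a,Rioul17b}, related to Barthe's proof of the sharp Young inequality~\cite{Barthe}. It writes $X$ and $Y$ as increasing functions of two independent Gaussians, rotates the Gaussian pair, and conditions on one rotated coordinate. The concavity of the logarithm is then applied to the slopes of the two maps.

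This computation is supported by several auxiliary results:
\begin{enumerate}
\item adding Gaussian noise makes densities continuous and positive;
\item for such densities the transport maps are diffeomorphisms;
\item entropy and conditional entropy obey a change-of-variable formula under diffeomorphisms;
\item the noise can be removed, because $h(X+\sqrt t\,Z)\to h(X)$ as $t\to0$.
\end{enumerate}
The last of these is a theorem in its own right. It holds for finite variance, but fails for some $X$ of finite entropy~\cite{BC,GK}.

\subsection{Reversing the transport}

We send $X$ and $Y$ \emph{to} the Gaussian, and use the maps only to build a test density for Gibbs' inequality. Then none of 1)--4) is needed. A distribution function has the right derivative almost everywhere, whatever the density. A test density need only have mass \emph{at most} one, which follows from monotonicity alone, so the maps do not have to be invertible. The independence of the rotated Gaussians is replaced by the computation of one variance.

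Several ingredients are known. For regular densities our maps are the inverses of Rioul's, and the inequality between their slopes is the one used in~\cite{Barthe,Rioul17a}. Transport toward the Gaussian appears in Cordero-Erausquin's proof of the logarithmic Sobolev inequality~\cite{Cordero}. Lemma~\ref{var} expresses the likelihood criterion used to fit transport maps in statistics~\cite{Marzouk}, whose optimizer comes from Rosenblatt's transformation~\cite{Rosenblatt}. Inequality~\eqref{reverse} is a conditional form of the reverse EPI of~\cite{Rioul17b}, where its equivalence with the EPI is credited to Nair.

To reach Theorem~\ref{main}, we apply the argument to the \emph{noises}, conditionally on the noisy observations. Conditional use of the EPI is familiar from converse proofs~\cite{Bergmans,Oohama}. Here it gives~\eqref{mii} at each $t$ in one step.

\section{A short proof of Theorem~\ref{main} and the EPI}\label{new}

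Both~\eqref{lieb} and~\eqref{mii} are trivial for $\lambda\in\{0,1\}$. We take $0<\lambda<1$ and put $a=\sqrt\lambda$, $b=\sqrt{1-\lambda}$. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $h_0=\frac12\log(2\pi e)$.

\subsection{A variational formula for entropy}

Let the real variable $X$ have a conditional density $p(x|u)$ given $U$, and write $h(X|U)=\E\log(1/p(X|U))$. Gibbs' inequality states that if $q\geq0$ and $\int q(x|u)\,dx\leq1$ for all $u$, then
\begin{equation}\label{gibbs}
h(X|U)\leq\E\log\frac1{q(X|U)}.
\end{equation}
It follows from $\log\frac1p\leq\log\frac1q+\frac qp-1$ and $\E\frac qp\leq1$. This also shows that the left side exists, possibly as $-\infty$, whenever the right side exists and is less than $+\infty$.

Call a measurable $f(x,u)$ a \emph{test function} for $X$ given $U$ if each $f(\cdot,u)$ is defined, continuous and nondecreasing on an open interval $J_u$, with $X\in J_U$ almost surely. By Lebesgue's theorem on monotone functions, $f'=\partial f/\partial x$ exists for almost every $x\in J_u$, hence almost surely at $(X,U)$. Inside expectations, $f$ and $f'$ are evaluated at $(X,U)$.

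\begin{lemma}\label{var}
If $f$ is a test function with $\E f^2=1$ and $\E\log f'>-\infty$, then $h(X|U)$ exists and
\begin{equation}\label{bound}
h(X|U)\leq h_0-\E\log f'.
\end{equation}
Whenever $h(X|U)$ is finite, equality holds for some test function with $\E f=0$ and $\E f^2=1$.
\end{lemma}

\begin{proof}
Let $q=\frac{\partial}{\partial x}\Phi(f)=\varphi(f)f'$ where this is defined, and $q=0$ elsewhere. Since $\Phi(f)$ is nondecreasing in $x$ with values in $[0,1]$, we have $\int q\,dx\leq1$. Then~\eqref{gibbs} is exactly~\eqref{bound}.

For equality, let $F(x|u)=\int_{-\infty}^x p(s|u)\,ds$, and take $f=\Phi^{-1}(F)$ on the interval where $0<F<1$. The variable $F(X|U)$ is uniform on $(0,1)$, so $f$ is a test function and $f(X,U)$ is standard Gaussian. Moreover $q=\partial F/\partial x=p$ almost everywhere, so~\eqref{gibbs} is an equality.
\end{proof}

For affine $f$ and constant $U$, \eqref{bound} gives the usual bound $h(X)\leq\frac12\log(2\pi e\Var X)$. Allowing monotone $f$ makes that bound exact.

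\subsection{Proof of Theorem~\ref{main}}

We first combine two optimal test functions, which gives the conditional form of~\eqref{lieb}.

\begin{lemma}\label{cond}
Let $(X,U)$ be independent of $(Y,V)$, with $h(X|U)$ and $h(Y|V)$ finite. Then $h(aX+bY|U,V)$ exists and
\begin{equation}\label{cepi}
h(aX+bY|U,V)\geq a^2h(X|U)+b^2h(Y|V).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=aX+bY$ and $R=bX-aY$, so that $X=aW+bR$ and $Y=bW-aR$. This linear map is orthogonal. Hence $(W,R)$ has a conditional density given $(U,V)$ and, writing $p$ for each density, almost surely
\begin{equation}\label{chain}
p(X|U)\,p(Y|V)=p(W|U,V)\,p(R|W,U,V).
\end{equation}

Let $f$ and $g$ be the optimal test functions of Lemma~\ref{var} for $X$ given $U$ and for $Y$ given $V$. Then
\[
k(r,w,u,v)=b\,f(aw+br,u)-a\,g(bw-ar,v)
\]
is nondecreasing in $r$ on the intersection of two open intervals, and is a test function for $R$ given $(W,U,V)$. Its value is $bf(X,U)-ag(Y,V)$, a difference of independent centered variables, so $\E k^2=b^2+a^2=1$. By the inequality between arithmetic and geometric means, its slope satisfies, almost surely,
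\begin{equation}\label{amgm}
k'=b^2f'+a^2g'\geq(f')^{b^2}(g')^{a^2}.
\end{equation}
Lemma~\ref{var} therefore gives
\begin{align}
h(R|W,U,V)&\leq h_0-b^2\,\E\log f'-a^2\,\E\log g'\nonumber\\
&=b^2h(X|U)+a^2h(Y|V).\label{reverse}
\end{align}
The logarithm of the left side of~\eqref{chain} is integrable. Thus $h(W|U,V)$ exists and equals $h(X|U)+h(Y|V)-h(R|W,U,V)$, and~\eqref{cepi} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $t=0$ or $Z$ is constant, all terms vanish. Otherwise, after centering and rescaling $Z$, we may take $\E Z=0$ and $t=1$. We may also assume that the right side of~\eqref{mii} is finite.

Realize $Z$ as $aZ_1+bZ_2$, where $Z_1,Z_2$ have the law of $Z$ and $X,Y,Z_1,Z_2$ are independent. Put
\[
U=X+Z_1,\qquad V=Y+Z_2 .
\]
Since $I(U;Z_1)$ is finite, $Z_1$ has a conditional density given $U$, and $h(Z_1|U)=h(Z)-I(U;Z_1)$ is finite. The same holds for $Z_2$ given $V$. Now $W+Z=aU+bV$. Data processing, followed by Lemma~\ref{cond} for the independent pairs $(Z_1,U)$ and $(Z_2,V)$, gives
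\begin{align*}
I(W+Z;Z)&\leq I(U,V;Z)=h(Z)-h(Z|U,V)\\
&\leq h(Z)-a^2h(Z_1|U)-b^2h(Z_2|V)\\
&=a^2I(U;Z_1)+b^2I(V;Z_2).
\end{align*}
This is~\eqref{mii}.
\end{proof}

Only entropies of the noises occur in this last proof. It therefore covers discrete or singular $X$ and $Y$, as well as densities whose entropy is infinite or undefined.

\subsection{Proof of the EPI}

Suppose that $h(X)$ and $h(Y)$ are finite. Lemma~\ref{cond} with constant $U$ and $V$ is~\eqref{lieb}, so no limit in $t$ is needed. To get~\eqref{epi}, let $\sigma^2=e^{2h(X)}+e^{2h(Y)}$ and $\lambda=e^{2h(X)}/\sigma^2$. Both $X/a$ and $Y/b$ have entropy $\log\sigma$, and~\eqref{lieb} for this pair reads $h(X+Y)\geq\log\sigma$.

If the three entropies in~\eqref{epi} exist but $h(X)$ or $h(Y)$ is infinite, \eqref{epi} reduces to $h(X+Y)\geq\max(h(X),h(Y))$. This follows from~\eqref{gibbs} with $U=Y$ and $q(x|y)=p_{X+Y}(x+y)$, and by symmetry.\hfill$\square$

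\subsection{The vector case}

For $X$ in $\R^n$, take $f=(f_1,\dots,f_n)$, where $f_i$ is a test function for $X_i$ given $(X_1,\dots,X_{i-1},U)$, and put $f'=\prod_i\partial f_i/\partial x_i$. Then
\[
q=\prod_{i=1}^n\varphi(f_i)\,\frac{\partial f_i}{\partial x_i}
\]
has mass at most one, as is seen by integrating over $x_n,\dots,x_1$ in that order. When each $\Phi(f_i)$ is the corresponding conditional distribution function, $q=p$ almost surely and each $f_i(X,U)$ is standard Gaussian. So Lemma~\ref{var} holds with $\E\|f\|^2=n$ and with $nh_0$ in place of $h_0$.

In Lemma~\ref{cond}, $k=bf-ag$ has the same triangular form in $r$, and $\E\|k\|^2=n$. Multiplying~\eqref{amgm} over the coordinates gives $k'\geq(f')^{b^2}(g')^{a^2}$, and the rest of the proof is unchanged. This yields~\eqref{lieb}, and~\eqref{epi} with $2h/n$ in the exponents.

Theorem~\ref{main} follows as before for a Gaussian vector $Z$ of any covariance. If the covariance is singular, write the centered noise as $Z=AN$, with $A$ injective and $N$ standard Gaussian, so that $I(\,\cdot\,;Z)=I(\,\cdot\,;N)$. Then take $N=aN_1+bN_2$, $U=X+AN_1$ and $V=Y+AN_2$, and apply Lemma~\ref{cond} to $(N_1,U)$ and $(N_2,V)$.

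\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, pp.~379--423, 623--656, 1948.

\bibitem{Stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inform. Control}, vol.~2, pp.~101--112, 1959.

\bibitem{Blachman} N.~M. Blachman, ``The convolution inequality for entropy powers,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, pp.~267--271, 1965.

\bibitem{Bergmans} P.~P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, pp.~279--280, 1974.

\bibitem{Oohama} Y.~Oohama, ``The rate-distortion function for the quadratic Gaussian CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~1057--1070, 1998.

\bibitem{Lieb} E.~H. Lieb, ``Proof of an entropy conjecture of Wehrl,'' \emph{Commun. Math. Phys.}, vol.~62, pp.~35--41, 1978.

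\bibitem{VerduGuo} S.~Verd\'u and D.~Guo, ``A simple proof of the entropy-power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~2165--2166, 2006.

\bibitem{Rioul07} O.~Rioul, ``A simple proof of the entropy-power inequality via properties of mutual information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007, arXiv:cs/0701050.

\bibitem{Rioul11} O.~Rioul, ``Information theoretic proofs of entropy power inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~33--55, 2011.

\bibitem{GK} L.~Gavalakis and I.~Kontoyiannis, ``Conditions for equality and stability in Shannon's and Tao's entropy power inequalities,'' arXiv:2509.14021, 2025.

\bibitem{Lehec} J.~Lehec, ``Representation formula for the entropy and functional inequalities,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~49, pp.~885--899, 2013.

\bibitem{Rioul17a} O.~Rioul, ``Yet another proof of the entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~3595--3599, 2017.

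\bibitem{Rioul17b} O.~Rioul, ``Optimal transportation to the entropy-power inequality,'' arXiv:1701.08534, 2017.

\bibitem{Barthe} F.~Barthe, ``Optimal Young's inequality and its converse: a simple proof,'' \emph{Geom. Funct. Anal.}, vol.~8, pp.~234--242, 1998.

\bibitem{BC} S.~G. Bobkov and G.~P. Chistyakov, ``Entropy power inequality for the R\'enyi entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, pp.~708--714, 2015.

\bibitem{Cordero} D.~Cordero-Erausquin, ``Some applications of mass transport to Gaussian-type inequalities,'' \emph{Arch. Ration. Mech. Anal.}, vol.~161, pp.~257--269, 2002.

\bibitem{Marzouk} Y.~Marzouk, T.~Moselhy, M.~Parno, and A.~Spantini, ``An introduction to sampling via measure transport,'' arXiv:1602.05023, 2016.

\bibitem{Rosenblatt} M.~Rosenblatt, ``Remarks on a multivariate transformation,'' \emph{Ann. Math. Statist.}, vol.~23, pp.~470--472, 1952.

\end{thebibliography}
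\end{document}
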